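# Point vortices with three values of circulation and the classification of their generating polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stationary equilibria of $l$ point vortices with circulation $\Gamma$, $m$ vortices with circulation $-2\Gamma$ and one vortex with circulation $\kappa\Gamma$ are classified. It is proved that $2\kappa$ must be an integer. All generating polynomials are obtained by a recurrence from one of four powers of $z$. For given $l,m,\kappa$ they are shown to lie in one irreducible family. The conditions for this family to be nonempty and its dimension are found. Its generic member is proved to be an equilibrium, apart from finitely many undecided pairs $(l,m)$ for each $\kappa$. For circulations $\Gamma$, $-\Gamma$, $\kappa\Gamma$ the problem is solved with no exceptions.

## 1. Introduction

Equilibria of point vortices are among the few many-body problems of fluid dynamics that admit exact treatment. The usual tool is the polynomial method, in which vortices of equal circulation are placed at the roots of one polynomial [2]. A configuration can be at rest only if $\sum_{i<j}\Gamma_i\Gamma_j=0$, and for generic circulations obeying this condition equilibria do exist [3].

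Two special systems are fully understood. Equilibria with circulations $\Gamma$ and $-\Gamma$ are given by the Adler–Moser polynomials [4–6], and those with circulations $\Gamma$ and $-2\Gamma$ by the polynomials of Loutsenko [7]. Demina and Kudryashov [1] related the second system to the Sawada–Kotera and Kaup–Kupershmidt equations.

Much less is known when a vortex with a third circulation $\kappa\Gamma$ is added. The equation for the generating polynomials was derived in [1], where solutions with $\kappa=4$ and $\kappa=-3$ were found among the special polynomials of the $K_2$ hierarchy. O'Neil and Cox-Steib [10] constructed sequences of solutions with continuous parameters, which for the ratio $-1$ include the even family of Duistermaat and Grünbaum [11]. O'Neil [12] obtained equilibria from Bessel polynomials. Terminating sequences were generated by an integral transformation in [13] and by Darboux transformations in [14, 15]. To our knowledge, these works do not determine which $l,m,\kappa$ occur, or whether the known families contain all equilibria.

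In this article we give the classification for arbitrary real $\kappa$; the outcome is collected in table 1. One point is left open. For the ratio $-2$ and some values of $\kappa$ there remain finitely many pairs $(l,m)$ for which we find all candidate polynomials but do not prove that their roots can be distinct.

Several ideas are borrowed. Descent in the degree goes back to Burchnall and Chaundy [4] and is used in [7–9]. The trivial monodromy condition comes from [11], the factorized operators from [16], and the transformations (2.8) from [7, 13, 14]. The decomposition (3.2) is modelled on that of Deodhar [17].

The plan is the following. In section 2 we reduce every equilibrium to a power of $z$. Sections 3 and 4 describe the resulting families. In section 5 we show that their roots are distinct, and section 6 treats circulations $\Gamma$ and $-\Gamma$.

## 2. Equilibria with three values of circulation

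Vortices with circulations $\Gamma_j$ at distinct points $z_j$ are at rest when
$$\sum_{j\ne k}\frac{\Gamma_j}{z_k-z_j}=0\quad\text{for all }k. \tag{2.1}$$
We place $l$ vortices $\Gamma$ at the roots of a monic polynomial $P$, $m$ vortices $-2\Gamma$ at the roots of a monic polynomial $Q$, and a vortex $\kappa\Gamma$ at the origin. Here $l+m>0$, and $\kappa=0$ means that the origin carries no vortex. Put
$$\psi=z^\kappa P/Q^2,\qquad \sigma=\kappa+l-2m .$$

More generally, let $\psi=z^\kappa R(z)$, where $R$ is rational, and finite and nonzero at the origin. Constant factors in $\psi$ are ignored. We call $\kappa$ the order of $\psi$ at the origin. If $\psi\sim z^\sigma$ as $z\to\infty$, we call $\sigma$ its order at infinity. Define
$$v=\psi'/\psi,\qquad U=v'+v^2,\qquad V=\tfrac14v^2-\tfrac12v'. \tag{2.2}$$
Near a point $z_0$ where $\psi$ has order $c$, write $\zeta=z-z_0$ and $v=c/\zeta+w+\dots$. Then
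$$U=\frac{c(c-1)}{\zeta^2}+\frac{2cw}{\zeta}+\dots,\qquad V=\frac{c(c+2)}{4\zeta^2}+\frac{cw}{2\zeta}+\dots \tag{2.3}$$
So (2.1) says that $U$, or equivalently $V$, has no residues. In that case $U$ is the sum of its double poles, and its expansion at infinity gives
$$\sigma^2=\kappa^2+\sum c_i^2, \tag{2.4}$$
where $c_i$ are the orders at the nonzero points. For an equilibrium this is the circulation condition
$$\sigma^2=\kappa^2+l+4m. \tag{2.5}$$
The identity $U=\kappa(\kappa-1)/z^2-6(\ln Q)''$ is the equation of [1],
$$z(P''Q-4P'Q'+4PQ'')+2\kappa(P'Q-2PQ')=0. \tag{2.6}$$

With $D=d/dz$, consider the Sawada–Kotera and Kaup–Kupershmidt operators
$$L=(D+v)(D-v)D=D^3-UD,\qquad K=(D-v)D(D+v)=D^3-4VD-2V'. \tag{2.7}$$
Let $\mathcal S$ be the set of functions $\psi=z^\kappa R$ with two properties:

- **(A)** $U$ has no residues.
- **(B)** For every $\lambda$, all solutions of $Lf=\lambda f$ are single-valued near each point $z_0\ne0$.

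We write $\mathcal S(\sigma,\kappa)$ for the subset with given orders at infinity and at the origin.

We use two transformations $\psi\mapsto\tilde\psi=\psi F^e$, where $F'=\rho$. Each comes with a reflection of the real line:
$$\begin{aligned}
&p\text{-step:}&&\rho=\psi^{-2},&&e=1,&&pt=1-t,&&k_p(t)=1-2t,\\
&q\text{-step:}&&\rho=\psi,&&e=-2,&&qt=-2-t,&&k_q(t)=1+t.
\end{aligned}\tag{2.8}$$
The primitive $F$ is required to be *admissible*, that is, a power of $z$ times a rational function. A step $s\in\{p,q\}$ is called *integer* if $k_s(\kappa)\in\mathbb Z$, and *fractional* otherwise.

We say that $s$ *raises* $t$ if $k_s(t)>0$, and *lowers* $t$ if $k_s(t)<0$. A point outside $I=[-1,\frac12]$ is lowered by one reflection and raised by the other. Lowering decreases $|t|$, and orbits are discrete. So repeated lowering takes $t$ to the point $t_*$ of its orbit in $I$.

**Lemma 1.** *Every equilibrium belongs to $\mathcal S$. For $\psi\in\mathcal S$ the following hold.*

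1. *A fractional step has exactly one admissible primitive.*
2. *For an integer step all primitives are admissible if $\operatorname{res}_0\rho=0$, and none otherwise. This condition is equivalent to $\operatorname{res}_\infty\rho=0$.*
3. *The result $\tilde\psi$ lies in $\mathcal S$, and the same step with primitive $-1/F$ returns $\psi$.*
4. *If the monodromy $T$ of $L-\lambda$ around the origin satisfies $T^2=1$ for all $\lambda$, the same is true for $\tilde\psi$.*

**Proof.** We have $L(D+v)=(D+v)K$. For $\lambda\ne0$ the operator $D+v$ maps the solutions of $Kf=\lambda f$ bijectively onto those of $Lf=\lambda f$, so the monodromy matrices are conjugate. They are also continuous in $\lambda$. Hence, for any loop and any $j$, the property "$T^j=1$ for all $\lambda$" holds for $L$ if and only if it holds for $K$.

By (2.3), in an equilibrium $L$ is regular at the roots of $P$ and $K$ is regular at the roots of $Q$. This proves (B).

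The functions $\int\psi$ and $\int\psi\int\psi^{-2}$ solve $Lf=0$. By (B), $\rho$ therefore has no residue at any nonzero point, which gives 2.

Let $k=k_s(\kappa)\notin\mathbb Z$. A turn around the origin takes a primitive $F$ to $e^{2\pi ik}F+C$, and exactly one choice of the constant makes $C=0$. Then $z^{-k}F$ is single-valued, meromorphic and of power growth at $0$ and $\infty$, hence rational. This gives 1.

A $p$-step replaces $\psi$ by another solution of $f''=Uf$, so it preserves $U$ and $L$. A $q$-step replaces $\psi^{-1/2}$ by another solution of $f''=Vf$, so it preserves $V$ and $K$. Thus (A), (B) and the property in 4 persist. Finally, $\tilde\rho=\rho/F^2=(-1/F)'$ for both steps. ∎

Where $\psi$ has order $c$, the function $\rho$ has order $k_s(c)-1$, and $sc=c+ek_s(c)$. Integrating the leading term gives the following **order rule**.

- A fractional step changes $(\sigma,\kappa)$ into $(s\sigma,s\kappa)$.
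- At a nonzero point, and at the origin for an integer step, an order $c$ lowered by $s$ becomes $sc$. An order raised by $s$ becomes $sc$ if $F$ vanishes at that point, and is unchanged otherwise.
- At infinity, $\sigma$ becomes $s\sigma$ if $s$ raises $\sigma$, and also if $s$ lowers $\sigma$ and $F(\infty)=0$.

As in [18], we introduce the multiplicities
$$a(t)=\tfrac13t(t+2),\qquad b(t)=\tfrac16t(t-1). \tag{2.9}$$
They satisfy $a-2b=t$, $a(qt)=a(t)$ and $b(pt)=b(t)$.

**Theorem 1.** *Let $\psi\in\mathcal S(\sigma,\kappa)$.*

1. *The function $\psi$ is obtained from $z^{\sigma_*}$ by a unique sequence of steps, each raising the order at infinity.*
2. *Unless $\psi$ is a power of $z$, the number $2\kappa$ is an integer.*
3. *We have $\psi=z^\kappa P/Q^2$, where $P$ and $Q$ are monic solutions of (2.6) of degrees $a(\sigma)-a(\kappa)$ and $b(\sigma)-b(\kappa)$. It describes an equilibrium if and only if $P$ and $Q$ are coprime.*

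**Proof.** Suppose that $s$ lowers $\sigma$. For an integer step $\rho=O(z^{-2})$ at infinity, so there is no residue there. For either kind of step, Lemma 1 therefore gives a unique admissible primitive vanishing at infinity. The corresponding step replaces $\sigma$ by $s\sigma$, and its inverse raises $s\sigma$.

Repeating this, we reach a function with $\sigma\in I$. If it is not a power of $z$, then (2.4) forces $\sigma=-1$, $\kappa=0$ and $\psi=1/(z-z_1)$. This function has a residue at $z_1$, contrary to (B). Statement 1 follows.

If $2\kappa\notin\mathbb Z$, all steps are fractional and take powers of $z$ to powers of $z$. This proves 2.

By 1 and the order rule, the orders $c_i$ lie in the orbit of $0$, so $c_i\equiv0,1\pmod 3$. Then $a(c_i)$ and $b(c_i)$ are nonnegative integers, and we put
$$P=\prod(z-z_i)^{a(c_i)},\qquad Q=\prod(z-z_i)^{b(c_i)}.$$
The degrees follow from (2.4), and (2.6) follows from (A). Both multiplicities are positive unless $c_i=1$ or $c_i=-2$, which proves 3. ∎

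Put $\hat P=z^{a(\kappa)}P$ and $\hat Q=z^{b(\kappa)}Q$. Each raising step changes only one of these functions:
$$\hat P\mapsto k_p(\sigma)\,\hat P\int\frac{\hat Q^4}{\hat P^2}\,dz,\qquad \hat Q\mapsto k_q(\sigma)\,\hat Q\int\frac{\hat P}{\hat Q^2}\,dz. \tag{2.10}$$
So every equilibrium is produced by (2.10) from $\hat P=z^{a(t)}$, $\hat Q=z^{b(t)}$, with $t\in\{0,-\frac12,-1,\frac12\}$. Modulo $3$, the orbits of these four points are $\{0,1\}$, $\{\frac32,\frac52\}$, $\{2\}$ and $\{\frac12\}$.

We call $(\sigma,\kappa)$ *compatible* if both numbers lie in one of these orbits and, when they are not integers, $\sigma-\kappa$ is even. Condition (2.5) gives
$$3l=(\sigma+1)^2-(\kappa+1)^2,\qquad 6m=(\sigma-\tfrac12)^2-(\kappa-\tfrac12)^2 .$$
Reducing modulo $2$ and $3$ shows that it implies compatibility when $2\kappa\in\mathbb Z$.

Table 1 states what is proved in the next two sections. There $\langle x\rangle$ is the integer nearest to $x$, $J=|l-2m|/3$ and $M=\lfloor2|\kappa|/3\rfloor$. The complex dimension $r$ includes the scaling of $z$.

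**Table 1.** The families $\mathcal S(\sigma,\kappa)$ for $l,m,\kappa$ satisfying (2.5).

| $\kappa \bmod 3$ | The family is nonempty | Dimension $r$ |
|---|---|---|
| $0,\ 1$ | always | $\langle2\lvert\sigma\rvert/3\rangle-\langle2\lvert\kappa\rvert/3\rangle$ |
| $\frac32,\ \frac52$ | iff $r>0$ | $\langle\lvert\sigma+1\rvert/3\rangle-\langle\lvert\kappa+1\rvert/3\rangle$ |
| $\frac12$ | iff $\sigma\kappa<0$ | $J/2-\lfloor M/2\rfloor$ |
| $2$ | iff $\sigma\kappa<0$, except when $J\equiv2\pmod 4$ and $J>2M$ | $J-M-\#\{j\text{ odd}:M<j\le J/2\}$ |
| any other | never | |

## 3. Polynomials generated by $1$ and $z^{-1/2}$

Let $n(t)$ be the number of integer steps on the way from $t_*$ to $t$.

In the orbit of $0$ every step is integer, and $n(t)=\langle2|t|/3\rangle$. The level sets of $n$ are
$$\{0\},\quad\{1,-2\},\quad\{3,-3\},\quad\{4,-5\},\ \dots$$
In the orbit of $-\frac12$ only the $p$-steps are integer, and $n(t)=\langle|t+1|/3\rangle$. The level sets are
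$$\{-\tfrac12,-\tfrac32\},\quad\{\tfrac32,\tfrac52,-\tfrac72,-\tfrac92\},\quad\{\tfrac92,\tfrac{11}2,-\tfrac{13}2,-\tfrac{15}2\},\ \dots$$
These lists show the following property.

**(N)** Let two compatible points be raised by the same integer step. If their values of $n$ are equal, the points coincide. If the values differ by one, the points differ by at most $4$.

**Theorem 2.** *Let $(\sigma,\kappa)$ be a compatible pair in the orbit of $0$ or $-\frac12$, and put $r=n(\sigma)-n(\kappa)$. Then $\mathcal S(\sigma,\kappa)$ is nonempty if and only if $r>0$ or $\sigma=\kappa$. In that case it is an irreducible variety of dimension $r$.*

**Proof.** First we show that no step is obstructed. For $\psi=1$ we have $L=D^3$. For $\psi=z^{-1/2}$ we have
$$Lz^\alpha=\alpha(\alpha-\tfrac12)(\alpha-\tfrac52)z^{\alpha-3}.$$
The three exponents are incongruent modulo $3$, so $Lf=\lambda f$ has a basis of Frobenius series in $z^3$ without logarithms. In both cases $T^2=1$, and by Lemma 1 this holds for all descendants. A residue of $\rho$ at the origin in an integer step would put a logarithm into a solution of $Lf=0$, contradicting $T^2=1$.

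By Theorem 1, the union $X_\sigma=\bigcup_\kappa\mathcal S(\sigma,\kappa)$ is thus the space $\mathbb C^{n(\sigma)}$. Its coordinates are the constant terms at infinity of the primitives in (2.10). The coefficients of $\hat P$ and $\hat Q$ are polynomials in these coordinates. The set $\mathcal S(\sigma,\kappa)$ is locally closed, since it is defined by the orders of $\hat P$ and $\hat Q$ at the origin.

Let $s$ raise $\sigma$. If the step is fractional, then $X_{s\sigma}=X_\sigma$ and
$$\mathcal S(s\sigma,s\kappa)=\mathcal S(\sigma,\kappa). \tag{3.1}$$
If it is integer, then $X_{s\sigma}=X_\sigma\times\mathbb C$. For $\kappa$ raised by $s$, the order rule gives
$$\mathcal S(s\sigma,s\kappa)=G,\qquad
\mathcal S(s\sigma,\kappa)=\big[(\mathcal S(\sigma,\kappa)\times\mathbb C)\setminus G\big]\sqcup\big[\mathcal S(\sigma,s\kappa)\times\mathbb C\big]. \tag{3.2}$$
Here $G=\{F(0)=0\}$ is the graph of a regular function on $\mathcal S(\sigma,\kappa)$. The second bracket is cut out of $\mathcal S(s\sigma,\kappa)$ by one equation: the coefficient of $z^{a(\kappa)}$ in the old $\hat P$ vanishes if $s=p$, and that of $z^{b(\kappa)}$ in the old $\hat Q$ vanishes if $s=q$.

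Next we show that every component of every $\mathcal S(\sigma,\kappa)$ has dimension at least $n(\sigma)-n(\kappa)$. We use induction on the number of reflections taking $\kappa$ to $I$.

The point $\kappa_*$ is the only point of its orbit minimizing both $a$ and $b$. Hence $\mathcal S(\sigma,\kappa_*)$ is open in $X_\sigma$, and the bound holds for it.

Assume the bound for $\kappa$ and all $\sigma$, and let $s$ raise $\kappa$. If the step is fractional, or if $s$ lowers $\sigma$, then $\mathcal S(\sigma,s\kappa)\cong\mathcal S(s\sigma,\kappa)$ and the two values of $r$ agree. Otherwise $\mathcal S(\sigma,s\kappa)\times\mathbb C$ is given by one equation in $\mathcal S(s\sigma,\kappa)$. The components of the latter have dimension at least $n(\sigma)-n(s\kappa)+2$, and the bound follows from Krull's principal ideal theorem.

Finally we prove the theorem by induction on the number of reflections taking $\sigma$ to $I$. For $\sigma=\sigma_*$ there is only $z^{\sigma_*}$. Relation (3.1) and the first relation in (3.2) carry the statement from $(\sigma,\kappa)$ to $(s\sigma,s\kappa)$.

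It remains to treat $\mathcal S(s\sigma,\kappa)$ in (3.2), where $r=n(\sigma)+1-n(\kappa)$. By (N) and the induction hypothesis, $r>0$ exactly when $\mathcal S(\sigma,\kappa)$ is nonempty. If $r\le0$, both brackets are empty. If $r>0$, the first bracket is irreducible of dimension $r$, and the second has dimension at most $r-1$. By the lower bound, the second lies in the closure of the first. ∎

Projecting the last inclusion to $X_\sigma$, we also obtain
$$\mathcal S(\sigma,s\kappa)\subset\overline{\mathcal S(\sigma,\kappa)}\quad\text{if an integer step } s \text{ raises both } \sigma \text{ and } \kappa. \tag{3.3}$$

For integer $\kappa$ the inequality $r>0$ follows from (2.5). Indeed, $|\sigma|>|\kappa|$ gives $r\ge0$, and $r=0$ would require $(\sigma,\kappa)=(-3j-2,3j+1)$, for which $l<0$.

As an example, the pair $S_6^{(1)},T_5^{(1)}$ of [1] has $(l,m,\kappa)=(25,10,4)$. It is unique there up to scaling, but it lies in a three-dimensional family.

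## 4. Polynomials generated by $z^{-1}$ and $z^{1/2}$

We list the two remaining orbits as $t_0,t_1,\dots$ in order of increasing modulus:
$$-1,\ 2,\ -4,\ 5,\ \dots\qquad\text{and}\qquad \tfrac12,\ -\tfrac52,\ \tfrac72,\ -\tfrac{11}2,\ \dots$$
Let $s_j$ be the reflection exchanging $t_{j-1}$ and $t_j$. It equals $p$ for odd $j$ in the first orbit and for even $j$ in the second, and equals $q$ otherwise. The number $k_j=k_{s_j}(t_{j-1})$ is $3j$ if $s_j=p$, and $3j/2$ if $s_j=q$.

Let $\sigma=t_N$ and $\kappa=t_M$ be compatible, with $N>M$. Then $M=\lfloor2|\kappa|/3\rfloor$. The signs of $\sigma$ and $\kappa$ differ exactly when $N-M$ is odd, and then
$$J=|\sigma-\kappa|/3=(N+M+1)/2 .$$
In the second orbit compatibility makes $J$ even.

**Theorem 3.** *The set $\mathcal S(\sigma,\kappa)$ is empty if $\sigma\kappa>0$. In the orbit of $-1$ it is also empty if $J\equiv2\pmod4$ and $J>2M$. In all other cases it is parametrized bijectively by $\mathbb C^*\times\mathbb C^{r-1}$, with $r$ as in table 1.*

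**Proof.** We apply the descent of Theorem 1, which begins with $s_N$.

Let $N-M$ be even. If $M=0$, then $\rho\sim1/z$ at the origin while $\rho$ has no residue at infinity, which is impossible. If $M>0$, the step leads to $\mathcal S(t_{N-1},t_{M-1})$. By induction, $\mathcal S(t_N,t_M)$ is empty.

Let $N-M$ be odd. The step leads to $\mathcal S(t_{N-1},t_M)$ or to $\mathcal S(t_{N-1},t_{M+1})$. The first set is empty unless $N-1=M$. So the descent reaches $\mathcal S(t_J,t_{J-1})$ and then, by (2.4), the function $z^{t_{J-1}}$. Consequently $\mathcal S(\sigma,\kappa)$ consists of the functions obtained from
$$z^{t_{J-1}}(1+\gamma_Jz^{k_J})^{e},\qquad \gamma_J\ne0, \tag{4.1}$$
by the steps $s_{J-1},\dots,s_{M+1}$. Different constants give different functions, by Theorem 1. It remains to decide when these steps are possible.

Before step $j$, write $k=k_j$ and
$$\psi=z^{t_j}\Big(1+\sum_{i\ge1} w_iz^i\Big),\qquad \rho=z^{-k-1}\Big(1+\sum_{i\ge1}\rho_iz^i\Big).$$
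An integer step is possible if and only if $\rho_k=0$. The primitive is
$$F=-\frac{z^{-k}}{k}\Big(1+\gamma_jz^k+\sum_{i\ne k}\frac{k}{k-i}\rho_iz^i\Big), \tag{4.2}$$
where the term with the free constant $\gamma_j$ is absent for a fractional step.

Let $i_0$ be a lower bound for the numbers $k_j$ of all integer steps made so far, including (4.1). By (4.2), $w_i=0$ for $i<i_0$. Products of coefficients therefore do not affect the orders $i<2i_0$. In this range $\rho_i=-2w_i/e$, and each of these steps acts by
$$\tilde w_i=\frac{i+k}{i-k}\,w_i\quad(i\ne k),\qquad \tilde w_k=e\gamma_j. \tag{4.3}$$

In the orbit of $\frac12$ the integer steps are those with even $j$, and their $k_j=3j$ decrease. So $\rho_k=0$ at each of them. There is one constant for each even $j$ with $M<j\le J$, which gives the stated $r$.

In the orbit of $-1$ all steps are integer. For even $j$ the number $k_j=3j/2$ is smaller than all preceding ones, so the step is possible.

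For odd $j$ we have $k_j=3j$, and all preceding steps satisfy $k_{j'}\ge3(j+1)/2$. Hence (4.3) governs the coefficient $w_{3j}$. It vanishes until step $2j$, the only earlier step with $k=3j$. There it becomes $-2\gamma_{2j}$, and afterwards it is multiplied by nonzero numbers. Thus step $j$ is always possible if $2j>J$. If $2j\le J$, it is possible exactly when $\gamma_{2j}=0$.

The conditions are therefore $\gamma_{2j}=0$ for all odd $j$ with $M<j\le J/2$. They contradict $\gamma_J\ne0$ precisely when $J/2$ is an odd integer greater than $M$. Otherwise they leave the stated number of free constants. ∎

Thus the circulation condition is far from sufficient. The triples
$$(l,m,\kappa)=(6,1,-\tfrac34),\quad(2,4,\tfrac32),\quad(3,3,-1),\quad(12,3,-1)$$
satisfy (2.5), and each is excluded for a different reason.

Theorem 3 also explains how terminating sequences continue. The solution $P=z^9+\beta$, $Q=z^9+\gamma z^3-2\beta$ with $\kappa=2$, displayed in [14], admits a further step only if $\gamma=0$. That step gives the two-parameter family with $(l,m,\kappa)=(27,9,-1)$.

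## 5. Roots of the polynomials

By Theorem 1, the equilibria in a family form the open set where the resultant of $P$ and $Q$ does not vanish. The families are irreducible, so one equilibrium suffices to make this set dense.

**Theorem 4.** *Let $\mathcal S(\sigma,\kappa)$ be nonempty and $\sigma\ne\kappa$. Its generic member is an equilibrium in each of the following cases:*

1. *$\kappa$ lies in the orbit of $-1$ or $\frac12$;*
2. *$\kappa$ lies in the orbit of $0$ or $-\frac12$, and at least one of the conditions*
$$n(\kappa)=0,\qquad(-1)^r\sigma\kappa>0,\qquad r\ge4+4\sqrt{|\sigma|}$$
*holds.*

For fixed $\kappa$ the number $r$ grows linearly with $|\sigma|$. So the last inequality fails for only finitely many $(l,m)$.

By the order rule, a step with a generic constant takes equilibria to equilibria and does not increase $\max(2,|c_i|)$; compare [8]. Some $q$-steps, however, have no free constant. They are handled by the following lemma.

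**Lemma 2.** *Apply to $\psi\in\mathcal S$ an integer $p$-step $\psi_\alpha=\psi(F+\alpha)$ with generic $\alpha$. Follow it by a $q$-step whose primitive either has a generic constant or has no constant term at the origin. At nonzero points, this double step changes an order $c\ge3$ into $c-3$ and an order $c\le-2$ into $-2-c$. All other orders of the result at nonzero points are $0$, $1$ or $-2$.*

**Proof.** The $p$-step changes $c\ge1$ into $1-c$, keeps $c\le-2$, and creates simple zeros where $F=-\alpha$. By the order rule, it is enough to show that the primitive $G_\alpha$ of $\psi_\alpha$ does not vanish at these new zeros. This is clear for a generic constant.

In the other case $G_\alpha=G_0+\alpha G_1$, where $G_0'=\psi F$ and $G_1'=\psi$. Suppose the assertion fails for infinitely many $\alpha$. Then $G_0-FG_1$ has infinitely many zeros. It is a power of $z$ times a rational function, so it vanishes identically. But its derivative is $-F'G_1\ne0$. ∎

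**Proof of Theorem 4.** We call a chain of alternating steps *generic* if it is built as follows. All $p$-steps have generic constants. So do the $q$-steps in the orbit of $0$, and an initial $q$-step in the orbit of $-1$. Every other $q$-step uses the primitive without a constant term at the origin. By Lemma 2, a generic chain starting from a power of $z$ produces only equilibria and powers of $z$.

In case 1, the generic chain through (4.1) satisfies all conditions found in Theorem 3 and ends in $\mathcal S(\sigma,\kappa)$.

If $n(\kappa)=0$, we take the generic chain from $z^{\sigma_*}$ to order $\sigma$. Its order at the origin stays in $\{0\}$ or in $\{-\frac12,-\frac32\}$, and compatibility makes it equal to $\kappa$ at the end. From now on, let $n(\kappa)\ge1$.

*Opposite signs.* Let $\sigma\kappa<0$. The reflection $s$ that lowers $\sigma$ raises $\kappa$. If the step is fractional, or if $r\ge3$, we pass to $(s\sigma,s\kappa)$. This pair has the same property, with $r$ unchanged or reduced by $2$ respectively.

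We continue until $s$ is integer and $r\in\{1,2\}$. At that stage put $(\sigma_0,\kappa_0)=(s\sigma,\kappa)$. Both numbers are raised by $s$, and $n(\sigma_0)-n(\kappa_0)$ is $0$ or $1$. Starting from any $\psi_0\in\mathcal S(\sigma_0,\kappa_0)$, a generic chain with $\lceil r/2\rceil$ integer steps ends in the original family; here $r$ has its original value.

If $r$ is odd, then $\psi_0$ is a power of $z$ by (N), and we obtain an equilibrium.

If $r$ is even, (N) and (2.4) give $\sum c_i^2\le8|\sigma|$ for $\psi_0$. Hence $|c_i|<3\sqrt{|\sigma|}$. The chain contains $d\ge r/4-1$ consecutive double steps. By Lemma 2, if $d\ge1$, every order other than $-2$ at a nonzero point then lies between $0$ and
$$\max\big(1,\ 3\sqrt{|\sigma|}+1-3d\big).$$
This is less than $2$ when $r\ge3+4\sqrt{|\sigma|}$, and we again obtain an equilibrium.

*Equal signs.* Let $\sigma\kappa>0$ and $r\ge2$. If the step $s$ raising $\sigma$ is integer, put $\kappa_1=s\kappa$. Otherwise put $\kappa_1=qpq\kappa$. Then $\sigma\kappa_1<0$ and $n(\kappa_1)=n(\kappa)+1$. By (3.1) and (3.3),
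$$\mathcal S(\sigma,\kappa_1)\subset\overline{\mathcal S(\sigma,\kappa)}.$$
We claim that if $\mathcal S(\sigma,\kappa_1)$ contains an equilibrium, so does $\mathcal S(\sigma,\kappa)$. Together with the case of opposite signs, this proves the theorem.

Note first that every member of $\mathcal S(\kappa_1,\kappa)$ is an equilibrium. This family is an irreducible curve, and it contains equilibria by the previous case. The remaining members form a finite set invariant under scaling, so there are none.

Let $\psi_\nu\in\mathcal S(\sigma,\kappa)$ tend to an equilibrium in $\mathcal S(\sigma,\kappa_1)$. Exactly $a(\kappa_1)-a(\kappa)$ roots of $P_\nu$ and $b(\kappa_1)-b(\kappa)$ roots of $Q_\nu$ tend to zero. The other roots have distinct limits.

Rescale $z$ so that the largest of the small roots has modulus one, and pass to a subsequence. We obtain a limit function $\chi$ of order $\kappa_1$ at infinity. It satisfies (A), since $U$ remains a sum of double poles. It satisfies (B), since monodromy along a fixed circle is continuous.

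The function $\chi$ is not a power of $z$. Indeed, if points of orders $c_i$ merge at a nonzero point, the limit order is $c=\sum c_i$. Comparing the double poles of $U$ gives $c^2=\sum c_i^2>0$.

If some roots still tend to zero, we repeat the argument on the next scale. This yields members of $\mathcal S(\kappa_1,\kappa_2)$, $\mathcal S(\kappa_2,\kappa_3),\dots$, none of them a power of $z$, and the last has order $\kappa$ at the origin. By Theorem 2, $n$ decreases strictly along $\kappa_1,\kappa_2,\dots,\kappa$. So there is only one scale, and $\chi\in\mathcal S(\kappa_1,\kappa)$.

Thus $\chi$ is an equilibrium. It has as many simple zeros and double poles as $P_\nu$ and $Q_\nu$ have small roots. For large $\nu$, all roots of $P_\nu Q_\nu$ are therefore distinct. ∎

Table 2 lists some equilibria, which can be checked by substitution in (2.6). The first two belong to the cases not covered by Theorem 4.

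**Table 2.** Equilibria that are unique up to scaling (constant factors are ignored).

| $\kappa$ | $P$ | $Q$ |
|---|---|---|
| $3$ | $5z^3+40z^2+112z+112$ | $z+2$ |
| $-5$ | $5z^3+40z^2+112z+112$ | $z^2+7z+14$ |
| $-\frac32$ | $z^2+1$ | $z^2+5$ |

## 6. Vortices with circulations $\Gamma$ and $-\Gamma$

Now let the $m$ vortices have circulation $-\Gamma$, and put $\psi=z^\kappa P/Q$ and $\sigma=\kappa+l-m$.

**Theorem 5.** *An equilibrium with $l+m>0$ exists if and only if $\sigma^2=\kappa^2+l+m$ and one of the following holds:*

1. *$\kappa$ is an integer;*
2. *$\kappa$ is half an odd integer and $\sigma\kappa<0$.*

*The equilibria form an irreducible variety. Its dimension is $|\sigma|-|\kappa|$ in the first case and $(|\sigma|-|\kappa|+1)/2$ in the second.*

**Proof.** We keep $U$ and the $p$-step, and replace the other data by
$$V=v^2-v',\qquad L=(D+v)(D-v)=D^2-U,\qquad K=(D-v)(D+v)=D^2-V,$$
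$$q\text{-step: }\ \rho=\psi^2,\quad e=-1,\quad qt=-1-t,\quad k_q(t)=1+2t,$$
$$a(t)=\tfrac12t(t+1),\qquad b(t)=\tfrac12t(t-1),\qquad I=[-\tfrac12,\tfrac12].$$
Residues of $\rho$ at nonzero points are now excluded by the solutions $\psi\int\psi^{-2}$ of $Lf=0$ and $\psi^{-1}\int\psi^2$ of $Kf=0$. With these changes, the proofs of Lemma 1 and Theorem 1 apply as they stand. In particular $2\kappa\in\mathbb Z$, so every step is integer. Generic constants preserve equilibria.

The half-integers form the two orbits $\pm\frac12+2\mathbb Z$. The circulation condition gives $2m=(\sigma-\kappa)(\sigma+\kappa-1)$, so $\sigma$ and $\kappa$ lie in the same orbit. Here $|t_j|=j+\frac12$ and $k_j=2j$.

As in Theorem 3, the signs of $\sigma$ and $\kappa$ must differ. The numbers $k_j$ decrease along the chain, so no step is obstructed. There are $J-M=(|\sigma|-|\kappa|+1)/2$ constants, where $J=(N+M+1)/2$, and generic constants give equilibria.

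The integers form one orbit, with $T=1$ and $n(t)=|t|$. The proof of Theorem 2 gives an irreducible family of dimension $|\sigma|-|\kappa|>0$. The proof of Theorem 4 yields an equilibrium in every such family, provided that $\mathcal S(j+1,j)$ and $\mathcal S(-j-1,-j)$ contain one for each $j\ge0$.

These are supplied by $(z^j\theta_{j+1}/\theta_j)^{\pm1}$, where $\theta_j$ are the reverse Bessel polynomials; compare [12]. The polynomials $P=\theta_{j+1}$ and $Q=\theta_j$ do not vanish at the origin, and they satisfy
$$P'=P-zQ,\qquad zQ'=(z+2j+1)Q-P.$$
Hence their roots are simple and distinct. Differentiating these relations, we find
$$\frac jz+\frac{P''}{2P'}-\frac{Q'}Q=0\ \text{ at the roots of }P,\qquad \frac jz+\frac{P'}P-\frac{Q''}{2Q'}=0\ \text{ at the roots of }Q.$$
These are the equations (2.1) at the nonzero points. The equation at the origin follows because the residues of $U$ sum to zero. ∎

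## 7. Conclusion

We have classified the stationary equilibria of vortices with circulations $\Gamma$ and $-2\Gamma$ in the presence of one vortex with arbitrary circulation $\kappa\Gamma$. They exist if and only if $2\kappa$ is an integer, and all of them are produced by (2.10) from $1$, $z^{-1/2}$, $z^{-1}$ or $z^{1/2}$. The conditions in table 1 are necessary. For each $\kappa$ they are also sufficient, with at most finitely many exceptions $(l,m)$. For circulations $\Gamma$ and $-\Gamma$ the answer is complete.

The undecided cases lie in the first two rows of table 1 and satisfy $n(\kappa)\ge1$, $(-1)^r\sigma\kappa<0$ and $r<4+4\sqrt{|\sigma|}$. In each of them an equilibrium exists exactly when the resultant of $P$ and $Q$ does not vanish identically on the family. We expect that it never does, but we have not proved this.
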